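\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wh}{\widehat}
\newcommand{\Gs}{\mathbb{G}_s}

\title{Partial duals of plane graphs and connected sums of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ribbon graphs that represent link diagrams are the partial duals of plane graphs. Moffatt characterized them by showing that a partial dual $G^A$ is plane exactly when $A$ defines a plane-biseparation of $G$. We give a direct proof. Regrouping the discs that make up the surface of $G^A$ shows that it is glued, along vertex boundaries, from the surfaces of the subgraphs induced by $A$ and by its complement. One direction of the theorem then says that a connected sum of spheres is a sphere, and the other is the Jordan curve theorem. We use the same decomposition to give short proofs of Moffatt's theorems on partially dual plane graphs and on link diagrams with a common ribbon graph.
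\end{abstract}

\maketitle

\section{Overview}

\subsection{Introduction and motivation}
Splicing every crossing of a link diagram produces a ribbon graph \cite{DFKLS,Tu}. Two choices of splicings give the Tait graphs, which are plane, and Chmutov \cite{Ch} showed that the other choices give their partial duals. This raises three questions.
\begin{enumerate}
\item[Q1.] For which edge sets $A$ of a ribbon graph $G$ is the partial dual $G^A$ plane?
\item[Q2.] How does one pass between two plane graphs that are partial duals?
\item[Q3.] How does one pass between two diagrams that share a signed ribbon graph?
\end{enumerate}
Moffatt answered all three in \cite{Mo12}. The central result is the answer to Q1, on which the other two depend. Our aim is to simplify its proof.

The original argument analyses a nested family of plane curves in one direction, and dualizes one $1$-summand at a time in the other. Later approaches are numerical. Moffatt \cite{Mo13} deduced the result from a theorem on the genus of a partial dual. Chun, Moffatt, Noble and Rueckriemen \cite{CMNR} extended it to delta-matroids, where it follows from a formula of Chun, Hall, Merino, Moffatt and Noble for the width of a twist \cite[Theorem~2.1]{CHMMN}. The shortest route that we know from the literature starts with the identity
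\begin{equation}\label{e.chi}
\chi(G^A)=\chi(V,A)+\chi(V,A^c)-2|V|
\end{equation}
of Gross, Mansour and Tucker \cite{GMT}, a variant of a result of Moffatt. Here $\chi$ is the Euler characteristic of the closed surface of a ribbon graph. One proves \eqref{e.chi} by counting vertices and faces, and converts it into a formula for the genus. One then shows that the correction term in that formula is non-negative, and that it vanishes exactly for sequences of $1$-sums.

The proof given here needs none of these four steps. The count behind \eqref{e.chi} begins by identifying the faces of $G^A$. Once they are identified, the whole surface of $G^A$ can be written as a union of two parts, as in \eqref{e.glue} below, and both directions of the theorem can be read from this union.

\subsection{Overview of results}
We prove the three main theorems of \cite{Mo12}. The terms in them are defined in Sections~\ref{s.def}, \ref{s.join} and~\ref{s.knots}.

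\begin{main}\label{m1}
The partial dual $G^A$ is plane if and only if $A$ defines a plane-biseparation of $G$. Hence the ribbon graphs of link diagrams are exactly those with a plane-biseparation.
\end{main}

\begin{main}\label{m2}
Two plane graphs are partial duals if and only if they are geometric duals or are connected by a sequence of dual of a join-summand moves.
\end{main}

\begin{main}\label{m3}
Two link diagrams have the same signed ribbon graphs if and only if they are connected by a sequence of summand-flips.
\end{main}

We assume no results about partial duality. We work piecewise linearly and use two facts of topology: a circle in a sphere divides it into two discs (the Jordan--Schoenflies theorem), and two discs glued along their boundaries form a sphere. These imply that a connected subsurface of a sphere is a sphere with holes, and that a connected sum of spheres is a sphere.

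Several ingredients come from earlier work. Our form of the definition of $G^A$ is that of Bradford, Butler and Chmutov \cite{BBC}. The description of its faces is given by Ellingham and Zha \cite[Proposition~2.2]{EZ}, who also make use of corners. The closest antecedent of Lemma~\ref{l.glue} is due to Moffatt, who glues two surfaces to form a partial dual of a $1$-sum in \cite{Mo12}, and of an $n$-sum of two connected ribbon graphs in \cite{Mo13}. What we add is the observation that this gluing is immediate for all the components at once, for any $A$, and that it proves Main Theorem~\ref{m1} by itself. For Main Theorem~\ref{m2}, a parity argument with corners replaces the plane-join-biseparations of \cite{Mo12}. The passage to Main Theorem~\ref{m3} follows the plan of \cite{Mo12}, which is also used in \cite{MS}.

Section~\ref{s.def} contains the definitions, and Section~\ref{s.char} answers Q1. A reader who wants only the central result can stop there. Sections~\ref{s.join} and~\ref{s.knots} answer Q2 and Q3.

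\section{Ribbon graphs, partial duals and $1$-sums}\label{s.def}

\subsection{Ribbon graphs}
A \emph{ribbon graph} $G=(V,E)$ is a compact surface built from disjoint discs, the \emph{vertices}, and disjoint rectangles, the \emph{edges}. Each edge is attached to the vertex boundaries along two opposite arcs, its \emph{ends}. Its other two arcs are its \emph{sides}. The arcs of the vertex boundaries between consecutive ends are the \emph{corners}; the boundary of an isolated vertex also counts as a corner. We do not assume that $G$ is connected or orientable.

Capping each boundary circle of $G$ with a disc, called a \emph{face}, gives a closed surface $\wh G$. We call $G$ \emph{plane} if every component of $\wh G$ is a sphere. For $A\subseteq E$, we put $A^c=E\setminus A$, write $(V,A)$ for the spanning subgraph with edge set $A$, and write $G|_A$ for $(V,A)$ without its isolated vertices.

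\subsection{Partial duals}
The \emph{frame} $M$ of $G$ is the union of its edges and corners, that is, $G$ without the interiors of its vertices. It is connected exactly when $G$ is. For $X\subseteq E$, the boundary of $(V,X)$ is a family of disjoint circles in $M$:
\begin{equation}\label{e.bd}
\partial(V,X)=\text{corners}\ \cup\ \text{sides of edges in }X\ \cup\ \text{ends of edges in }X^c .
\end{equation}
Let $C_X$ be a family of new discs, one glued to each of these circles.

\begin{definition}[\cite{Ch,BBC}]
The \emph{partial dual} $G^A$ is the ribbon graph $M\cup C_A$, with vertex set $C_A$ and edge set $E$. If the edges are signed, the signs of those in $A$ are reversed.
\end{definition}

The definition in \cite{Mo12} is the same, with arrows recording how the edges are attached to the circles of $\partial(V,A)$. Thus partial duality keeps the frame, and exchanges ends with sides on the edges in $A$. In particular $(G^A)^B=G^{A\triangle B}$, and $G^E$ is the geometric dual $G^*$.

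\subsection{$1$-sums and plane-biseparations}
A ribbon graph is the \emph{$1$-sum} $P\oplus Q$ if it is the union of subgraphs $P$ and $Q$, each with at least one edge, whose intersection is a single vertex. As in \cite{Mo12}, the summands may be disconnected.

Given $A\subseteq E$, we call the components of $G|_A$ and of $G|_{A^c}$ the \emph{pieces}. A vertex is \emph{mixed} if it meets edges of both $A$ and $A^c$. A mixed vertex lies in exactly two pieces, and any other non-isolated vertex lies in exactly one.

\begin{definition}[Moffatt \cite{Mo12}]\label{d.pb}
If $G$ is connected, $A$ \emph{defines a plane-biseparation} when
\begin{enumerate}
\item every piece is plane, and
\item the pieces can be ordered as $H_1,\dots,H_l$ so that each $H_j$ with $j\ge2$ shares exactly one vertex with $H_1\cup\dots\cup H_{j-1}$.
\end{enumerate}
If $G$ is disconnected, this is required in each component.
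\end{definition}

The second condition says that $G=H_1\oplus\dots\oplus H_l$. In \cite{Mo12} these sums are also asked to occur at distinct vertices, each between a piece of $G|_A$ and a piece of $G|_{A^c}$. This is automatic, because a vertex lies in at most one piece of each kind. The trivial plane-biseparations of \cite{Mo12} are the case $l\le1$.

\section{Partial duals of plane graphs}\label{s.char}

In this section we describe the surface of an arbitrary partial dual, and then read off when it is a sphere.

\subsection{The surface of a partial dual}
Suppose that $G$ has no isolated vertices, and let $H_1,\dots,H_l$ be the pieces determined by $A$. Let $S_i$ be the connected surface obtained from $\wh{H_i}$ by removing the interiors of its mixed vertices.

\begin{lemma}\label{l.glue}
The surface $\wh{G^A}$ is obtained from the disjoint union of $S_1,\dots,S_l$ by identifying the two copies of the circle $\partial v$, for each mixed vertex $v$.
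\end{lemma}

\begin{proof}
The boundary of $G^A=M\cup C_A$ consists of the corners and of those arcs of the edges that are not glued to $C_A$. By \eqref{e.bd}, this is $\partial(V,A^c)$. So the faces of $G^A$ are the discs $C_{A^c}$, and
\begin{equation}\label{e.glue}
\wh{G^A}=M\cup C_A\cup C_{A^c}=(A\cup C_A)\cup(A^c\cup C_{A^c}).
\end{equation}
The two bracketed sets are the closed surfaces of $(V,A)$ and $(V,A^c)$ with the interiors of all vertices removed, and they meet exactly in the vertex boundaries. A vertex that is not mixed is isolated in one of these two subgraphs. There it leaves a disc, which refills the hole that it leaves in the other.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{t.char}
Let $G$ be a ribbon graph and $A\subseteq E$. Then $G^A$ is plane if and only if $A$ defines a plane-biseparation of $G$.
\end{theorem}

\begin{proof}
Both conditions are checked on components, and both hold for an isolated vertex. So assume that $G$ is connected and has an edge.

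Suppose that $A$ defines a plane-biseparation, with pieces ordered as in Definition~\ref{d.pb}. In Lemma~\ref{l.glue}, each $S_j$ with $j\geq 2$ is attached to its predecessors along one circle. Hence $\wh{G^A}=\wh{H_1}\#\cdots\#\wh{H_l}$ is a connected sum of spheres, and so is a sphere.

Conversely, suppose that $\wh{G^A}$ is a sphere. It contains each $S_i$, so each $H_i$ is plane. As $G$ is connected, we can order the pieces so that each $H_j$ with $j\ge 2$ meets an earlier one. Then $U=S_1\cup\dots\cup S_{j-1}$ is a connected surface. If $H_j$ shared two vertices $u$ and $v$ with the earlier pieces, we could travel from one side of $\partial v$ to the other without meeting it: go through $S_j$, cross $\partial u$, and return through $U$. This contradicts the Jordan curve theorem.
\end{proof}

\begin{example}
Let $G$ be orientable with two edges, and let $A$ consist of one of them. If $G$ has one vertex, then $S_1$ and $S_2$ are discs, so $G^A$ is plane whether or not the two loops interlace. If $G$ is a cycle of length two, then $S_1$ and $S_2$ are annuli, and they glue to a torus.
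\end{example}

\begin{remark}
Taking Euler characteristics in \eqref{e.glue} recovers \eqref{e.chi}. Also, the connected sum formula in the proof uses only condition (2) of Definition~\ref{d.pb}. It therefore gives the additivity of Euler genus for such decompositions that was found in \cite{Mo13}.
\end{remark}

\section{Moving between plane partial duals}\label{s.join}

We now suppose that $G$ and $G^A$ are both plane, and answer Q2.

\begin{definition}[Moffatt \cite{Mo12}]
A $1$-sum $G=K\oplus J$ at a vertex $v$ is a \emph{join}, written $K\vee J$, if some arc of $\partial v$ contains all the ends of $K$ at $v$ and meets none of those of $J$. Replacing $G=K\vee J$ by $G^{E(J)}$ is a \emph{dual of a join-summand move}.
\end{definition}

\begin{theorem}\label{t.join}
Plane ribbon graphs $G$ and $H$ are partial duals if and only if $H=G^*$ or some sequence of dual of a join-summand moves, possibly empty, takes $G$ to $H$.
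\end{theorem}

The moves that we use come from curves. Let $G$ be connected and plane. A \emph{splitting curve} is a circle in $\wh G$ formed by an arc across a vertex $v$ and an arc across a face, which join interior points of the same two distinct corners. It meets the frame only at these two points. The edges in the two discs that it bounds induce subgraphs $K$ and $J$ with $G=K\vee J$, and the two chosen corners are precisely the corners that join an edge of $K$ to an edge of $J$. Both $K$ and $J$ are plane. They are connected, because $G$ is connected and they share only $v$. Thus $G^{E(J)}$ is again plane, by Theorem~\ref{t.char}.

\begin{lemma}\label{l.corner}
Suppose that $G$ is connected, that $G$ and $G^A$ are plane, and that $A\neq E$. Then a sequence of moves along splitting curves takes $G$ to $G^A$. The same holds for signed ribbon graphs.
\end{lemma}

\begin{proof}
Call a corner \emph{mixed} if it joins an edge of $A$ to an edge of $A^c$. We use induction on the number of mixed corners. If there are none, then $A=\emptyset$, since $G$ is connected and $A\ne E$.

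Otherwise, let $v$ be a vertex with a mixed corner. The circle $\partial v$ divides the sphere $\wh{G^A}$ into two discs. Colour each edge red or blue according to the disc that contains it. By Lemma~\ref{l.glue}, the edges of $A$ at $v$ have one colour and those of $A^c$ at $v$ have the other. A corner at any other vertex misses $\partial v$, and so joins edges of the same colour. Hence the corners at which the colour changes are exactly the mixed corners at $v$.

Around the boundary of a face of $G$, the colour changes an even number of times. So a face of $G$ that contains one mixed corner at $v$ contains a second. Take a splitting curve in $\wh G$ through these two corners, and write $G=K\vee J$, naming the summands so that $K$ contains an edge $e\notin A$. Put
\[
G'=G^{E(J)}\qquad\text{and}\qquad A'=A\triangle E(J).
\]
Then $G'$ is connected and plane, $(G')^{A'}=G^A$ (with signs, if present), and $e\notin A'$. The frame is unchanged, and the mixed corners for $A'$ are those for $A$ with the two chosen corners removed. The inductive hypothesis now applies to $G'$ and $A'$.
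\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.join}]
The geometric dual is a partial dual, and so is the result of any sequence of moves. Conversely, let $H=G^A$. If $A=E$, then $H=G^*$. Otherwise, treat in turn each component $C$ of $G$ that has an edge. If $E(C)\not\subseteq A$, apply Lemma~\ref{l.corner} to $C$, including the other components in $K$ at each move. If $E(C)\subseteq A$, use the single move in which $K$ consists of all the other components, and $J$ consists of $C$ and one vertex of $K$.
\end{proof}

\section{The ribbon graphs of link diagrams}\label{s.knots}

It remains to translate Theorem~\ref{t.char} and Lemma~\ref{l.corner} into statements about diagrams. Diagrams lie on oriented spheres and are taken up to isotopy. As with plane graphs, each component of the projection is given its own sphere, so we may assume that the projection is connected.

\subsection{Ribbon graphs that represent diagrams}
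We recall the construction of \cite{DFKLS,Tu,Ch} in terms of frames. Cover each crossing of a diagram $D$ by a small rectangle whose diagonals are the two strands. These rectangles form a frame, with the remaining arcs of $D$ as its corners. A \emph{state} selects two opposite arcs of each rectangle to be its ends. This amounts to splicing the crossing, and the rectangle is signed $-$ for an $\mathsf A$-splicing and $+$ for a $\mathsf B$-splicing. The ends and corners form circles, and capping these with vertices gives a signed ribbon graph that \emph{represents} $D$. Let $\Gs(D)$ be the set of these ribbon graphs. An unsigned ribbon graph represents $D$ if some signing of it does.

Changing the state at a crossing exchanges ends with sides and reverses the sign. Hence $\Gs(D)$ consists of all the partial duals of any one of its members.

Given a checkerboard colouring of $D$, the state whose circles bound the black regions gives a \emph{Tait graph} $T$. It is plane, since $\wh T$ is the sphere of $D$, and the other colouring gives $T^*$. Conversely, any connected signed plane graph $T$ is a Tait graph: orient $\wh T$, draw the corners and the diagonals of the edges, and let the signs determine the crossings. The only choice is the orientation, so $T$ determines its diagram up to turning the whole diagram over.

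It follows that a ribbon graph represents a diagram exactly when it has a plane partial dual. Theorem~\ref{t.char} now completes the proof of Main Theorem~\ref{m1}.

\begin{corollary}
A signed or unsigned ribbon graph represents a link diagram if and only if some set of its edges defines a plane-biseparation. \qed
\end{corollary}

\subsection{Diagrams with a common ribbon graph}

\begin{definition}[Moffatt \cite{Mo12}]
Take a disc whose boundary meets $D$ transversally in exactly two points. A \emph{summand-flip} turns this disc over, and reattaches it by a reflection of its boundary that fixes the two points.
\end{definition}

Turning over means a half-turn in space, so it reflects the projection inside the disc and switches the crossings there. Turning the whole diagram over is a summand-flip, in a disc that omits only a short arc of $D$.

\begin{theorem}
For link diagrams $D$ and $D'$, the following are equivalent.
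\begin{enumerate}
\item A sequence of summand-flips takes $D$ to $D'$.
\item $\Gs(D)=\Gs(D')$.
\item Some signed ribbon graph represents both $D$ and $D'$.
\end{enumerate}
\end{theorem}

\begin{proof}
A flip does not change the frame as an abstract space. Reflecting a crossing and switching it each exchange its $\mathsf A$- and $\mathsf B$-splicings, so a flip also preserves the type of every splicing. Thus (1) implies (2), which plainly implies (3).

Assume (3). Then $D$ and $D'$ have Tait graphs $T$ and $T^A$, for some $A$. It suffices to take $D$ by flips to a diagram with Tait graph $T^A$, since that diagram is $D'$ or $D'$ turned over. If $A=E(T)$, then $D$ is already such a diagram. Otherwise, by Lemma~\ref{l.corner}, we need only realize a single move $T\mapsto T^{E(J)}$ along a splitting curve.

This curve meets $D$ in two points, which divide it into a black arc and a white arc. Flip the disc that contains the edges of $J$. The reflection exchanges the two arcs, so exchanging black and white inside the disc gives a checkerboard colouring of the new diagram. The corresponding state differs from that of $T$ exactly at the crossings inside the disc. Its Tait graph is therefore $T^{E(J)}$, as required.
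\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} R.~Bradford, C.~Butler and S.~Chmutov, \emph{Arrow ribbon graphs}, J. Knot Theory Ramifications \textbf{21} (2012). arXiv:1107.3237.

\bibitem{Ch} S.~Chmutov, \emph{Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial}, J. Combin. Theory Ser. B \textbf{99} (2009), 617--638.

\bibitem{CHMMN} C.~Chun, R.~Hall, C.~Merino, I.~Moffatt and S.~Noble, \emph{The structure of delta-matroids with width one twists}, Electron. J. Combin. \textbf{25} (2018). arXiv:1705.09129.

\bibitem{CMNR} C.~Chun, I.~Moffatt, S.~D.~Noble and R.~Rueckriemen, \emph{On the interplay between embedded graphs and delta-matroids}, Proc. London Math. Soc. \textbf{118} (2019), 675--700. arXiv:1602.01306.

\bibitem{DFKLS} O.~T.~Dasbach, D.~Futer, E.~Kalfagianni, X.-S.~Lin and N.~W.~Stoltzfus, \emph{The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B \textbf{98} (2008), 384--399.

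\bibitem{EZ} M.~N.~Ellingham and X.~Zha, \emph{Partial duality and closed 2-cell embeddings}, J. Comb. \textbf{8} (2017). arXiv:1501.06043.

\bibitem{GMT} J.~L.~Gross, T.~Mansour and T.~W.~Tucker, \emph{Partial duality for ribbon graphs, I: Distributions}, European J. Combin. \textbf{86} (2020), 103084.

\bibitem{Mo12} I.~Moffatt, \emph{Partial duals of plane graphs, separability and the graphs of knots}, Algebr. Geom. Topol. \textbf{12} (2012), 1099--1136. arXiv:1007.4219.

\bibitem{Mo13} I.~Moffatt, \emph{Separability and the genus of a partial dual}, European J. Combin. \textbf{34} (2013), 355--378. arXiv:1108.3526.

\bibitem{MS} I.~Moffatt and J.~Str\"omberg, \emph{On the ribbon graphs of links in real projective space}, arXiv:1502.02025.

\bibitem{Tu} V.~G.~Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. \textbf{33} (1987), 203--225.

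\end{thebibliography}

\end{document}
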